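\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{propi}[thmi]{Proposition}
\theoremstyle{definition}
\newtheorem{defni}[thmi]{Definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\calS}{\mathcal S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calT}{\mathcal T}
\newcommand{\calN}{\mathcal N}
\newcommand{\vare}{\varepsilon}
\newcommand{\sm}{\mu_{\rm sm}}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\title[Stability and classification of efficient cycles]{Stability and classification of efficient cycles\\ of hyperbolic manifolds}
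\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a complete finite-volume hyperbolic $n$-manifold. For $n\geq 4$ we prove that a fundamental cycle of norm $(1+\vare)\|N\|$ lies at quadratic Wasserstein distance comparable to $\sqrt\vare$ from the smearing cycle of Gromov and Thurston, up to a term accounting for the cusps. The estimate is two-sided and its constants depend only on $n$. For $n=3$ no estimate of this kind is uniform in $N$. In this dimension we list all the efficient cycles, including those of the manifolds commensurable with the Gieseking manifold, and we show that every fundamental cycle is within $C\vare^\alpha$ of one of them. This sharpens the uniqueness theorems of Jungreis, Kuessner, and Frigerio, Grammatica and Martelli.
\end{abstract}

\maketitle

\section*{Introduction}

Gromov~\cite{Gromov} defined the simplicial volume $\|N\|$ of a compact oriented manifold as the infimum of the $\ell^1$-norms of its real (relative) fundamental cycles. Throughout this paper $N=\Gamma\backslash\HH^n$ is a connected, oriented, complete hyperbolic manifold of finite volume and dimension $n\geq3$. If it has cusps, $\|N\|$ refers to its compactification. By a theorem of Gromov and Thurston~\cite{Gromov,Thurston} we have $\|N\|=\vol(N)/v_n$, where $v_n$ is the volume of the regular ideal simplex. The upper bound is obtained by approximating the \emph{smearing cycle} $\sm$. This is the signed measure of total variation $\|N\|$ which is uniformly distributed on the regular ideal simplices of $N$, with sign given by the orientation. (In~\cite{FGM} it is denoted by $\mu_{\rm eq}/(2v_n)$.)

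We study how close an almost minimal cycle must be to $\sm$. Straightening and alternation do not increase norms, so we adopt the following terminology. Let $\calS\subseteq(\overline{\HH^n})^{n+1}$ be the space of nondegenerate, possibly ideal, geodesic simplices with ordered vertices, and put $\calS(N)=\Gamma\backslash\calS$. A straight chain defines a signed measure on $\calS(N)$, once its degenerate simplices are discarded.

\begin{defni}
Let $U\subseteq N$ be a union of disjoint closed horospherical neighbourhoods of the cusps, with $U=\emptyset$ if $N$ is closed. A \emph{fundamental cycle} (relative to $U$) is a straight alternating chain $c$ representing the fundamental class of $(N,U)$. Its \emph{deficit} is
$$
\vare(c)=\frac{\|c\|}{\|N\|}-1+\frac{\vol(U)}{\vol(N)}\ .
$$
An \emph{efficient cycle} is a weak-* limit of fundamental cycles whose deficits tend to $0$.
\end{defni}

Jungreis~\cite{Jungreis} showed that $\sm$ is the only efficient cycle of a closed manifold, and Kuessner~\cite{Kue} treated most cusped manifolds. Frigerio, Grammatica and Martelli settled the question of uniqueness.

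\begin{thmi}[\cite{FGM}]\label{old:thm}
The measure $\sm$ is the only efficient cycle of $N$ if and only if $N$ is not commensurable with the Gieseking manifold.
\end{thmi}

This theorem gives no rate of convergence, and it does not describe the set of efficient cycles when uniqueness fails. We address both points.

The group $\isom(\HH^n)$ acts freely and properly on $\calS$. For each $n$ we fix an invariant Riemannian metric on $\calS$, smooth in the coordinates of the Poincar\'e ball. We denote by $\calD(c,\mu)$ the quadratic Wasserstein distance between $c/\|c\|$ and $\mu/\|\mu\|$. Here distances in $\calS(N)$ are truncated at $1$, and changing the sign of a unit of mass, or moving it from a degenerate simplex, costs $1$ (see Subsection~\ref{transport:sub}). Our main result is the following.

\begin{thmi}[Sharp stability]\label{sharp:thm}
For every $n\geq4$ there is $C_n>0$ such that, for every $N$ of dimension $n$ and every fundamental cycle $c$ with $\vare(c)\leq1$,
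$$
C_n^{-1}\,\vare(c)\ \leq\ \calD(c,\sm)^2+\frac{\vol(U)}{\vol(N)}\ \leq\ C_n\,\vare(c)\ .
$$
\end{thmi}

For closed $N$ this says that $\calD(c,\sm)^2$ is comparable to $\|c\|/\|N\|-1$, so the rate is optimal for each individual cycle. The constant does not involve the volume, the injectivity radius or the spectral gap of $N$.

Let now $n=3$ and $\omega=e^{i\pi/3}$. We call a tiling $\calT$ of $\HH^3$ by regular ideal tetrahedra \emph{periodic} if its ordered tetrahedra project onto a finite subset of $\calS(N)$. We then let $\mu_\calT$ be the measure of total variation $\|N\|$ which is uniformly distributed on this subset, with sign given by the orientation. Periodic tilings are considered up to the action of $\Gamma$.

\begin{thmi}[Classification]\label{class:thm}
Let $n=3$. The efficient cycles of $N$ are exactly the measures
$$
t\,\sm+\sum_{\calT\ \mathrm{periodic}}t_\calT\,\mu_\calT\,,\qquad t,t_\calT\geq0,\quad t+\sum t_\calT=1\ ,
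$$
and the coefficients are unique. Periodic tilings exist if and only if $N$ is commensurable with the Gieseking manifold. In that case, after conjugating $\Gamma$, they are parametrized by the countably infinite set
$$
\Gamma\backslash\PGL_2(\mathbb Q(\omega))/\PGL_2(\ZZ[\omega])\ ,
$$
and the $\mu_\calT$ form a sequence converging to $\sm$.
\end{thmi}

\begin{thmi}[Stability in dimension three]\label{three:thm}
Let $n=3$. There are $C,\alpha>0$, depending on $N$, such that for every fundamental cycle $c$ there is an efficient cycle $\mu$ with
$$
\calD(c,\mu)\leq C\,\vare(c)^\alpha\ .
$$
\end{thmi}

We do not determine the best exponent in Theorem~\ref{three:thm}. Some dependence on $N$ is however unavoidable, so the range of dimensions in Theorem~\ref{sharp:thm} is optimal.

\begin{propi}\label{dehn:prop}
There are closed hyperbolic $3$-manifolds $N_k$ with fundamental cycles $c_k$ such that $\vare(c_k)\to0$ and $\inf_k\calD(c_k,\sm)>0$.
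\end{propi}

Our starting point is Jungreis' observation that the cycle condition forces invariance under the reflections in the faces of a regular ideal simplex. For $n\geq4$ we combine a quantitative form of it with the spectral gap theorem of Bourgain and Gamburd~\cite{BG,BdS}. The main difficulty is that a spectral gap is a statement about Hilbert spaces, while the Wasserstein distance is comparable to a Hilbert norm only for measures of bounded density. We therefore use the gap twice, and the first application serves to bound the density.

For $n=3$ the reflections generate a lattice. The invariant measures of its action are described by Ratner's theory or by~\cite{BQ}, and its finite orbits are Hecke orbits, whose equidistribution is known~\cite{COU}. Theorem~\ref{class:thm} could also be derived from these results and from~\cite{FGM}. Here it is a by-product of the proof of Theorem~\ref{three:thm}. The closest effective results we know of are those of B\'enard and He~\cite{BH} on random walks, which assume either that $\Gamma$ is arithmetic or that the initial measure has positive dimension. Our argument uses instead the cusp of the reflection group, and needs neither assumption. Finally, the quantitative results of~\cite{BFP} concern a different theorem of Jungreis, about manifolds with geodesic boundary.

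\subsection*{Plan of the paper}
Section~\ref{prelim:sec} fixes the notation and collects some facts on transport distances. In Section~\ref{cycles:sec} we turn a cycle of small deficit into an almost invariant measure on the space of regular ideal simplices. Theorem~\ref{sharp:thm} is proved in Section~\ref{high:sec}, and the three-dimensional statements in Section~\ref{three:sec}.

\section{Preliminaries}\label{prelim:sec}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Until the end of Section~\ref{high:sec} all constants depend only on $n$. We denote by $\|\alpha\|$ the total variation of a measure, by $\alpha(f)$ the integral of a function, and by $[x]$ the unit mass at $x$.

\subsection{Regular ideal simplices}
Let $G=\isom(\HH^n)$, and fix a positively oriented regular ideal simplex $\Delta_0$ with barycentre $o$. The map $g\mapsto g\Delta_0$ identifies $G$ with the set $\reg\subseteq\calS$ of regular ideal simplices, and $X=\Gamma\backslash G$ with its image in $\calS(N)$. We give $G$ a left-invariant Riemannian metric, the two components being at infinite distance. Since $\reg$ is an orbit of a free proper action, the distances of $G$ and of $\calS$ are comparable on $\reg$ after truncation at $1$.

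Let $p\colon X\to N$ be given by $p(\Gamma g)=\Gamma go$, and let $m$ be the Haar measure on $X$ with $p_*m=\vol$. If $\ori=\pm1$ is the orientation, then $\sm=\ori\cdot\, m/v_n$.

We denote by $\nu g$ the image of a measure $\nu$ on $X$ under right multiplication by $g$. This map is $O(e^{|g|})$-Lipschitz, where $|g|=d(o,go)$. Let $r_0,\dots,r_n$ be the reflections in the faces of $\Delta_0$. Right multiplication by $r_i$ reflects each simplex in its $i$-th face, and right multiplication by a symmetry of $\Delta_0$ reorders its vertices.

Finally, $\kappa$ is the normalized Haar measure on $\{g\in G\,|\,go\in\Delta_0\}$, and $\nu*\kappa=\int\nu g\,d\kappa(g)$.

\subsection{Transport distances}\label{transport:sub}
Given a metric space $(Y,d)$, put $\bar d=\min\{d,1\}$ and add a point $*$ at distance $1$ from all the others. Given finite positive measures $\alpha,\beta$ on $Y$, place mass at $*$ so that their total masses agree, and set
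$$
W(\alpha,\beta)^2=\inf_\pi\int\bar d(x,y)^2\,d\pi(x,y)\ ,
$$
where $\pi$ ranges over the couplings. Adding further mass at $*$ to both measures changes nothing, so $W$ is a metric~\cite{Villani}. The function $W^2$ is homogeneous and subadditive in the pair $(\alpha,\beta)$, and $W(\alpha,\beta)^2\leq\|\alpha-\beta\|$. An $L$-Lipschitz map, $L\geq1$, multiplies $W$ by at most $L$.

A signed measure on $Y$ is regarded as a positive measure on $Y\times\{\pm\}$, the two copies of $Y$ being at distance $1$. The distance in the introduction is
$$
\calD(c,\mu)=W\big(c/\|c\|,\mu/\|\mu\|\big)\ .
$$

The next lemma is a variant of an inequality of Peyre~\cite{Peyre}. The use of the Hopf--Lax semigroup follows Ledoux~\cite{Ledoux}.

\begin{lemma}\label{dual:lemma}
Let $(Y,m_Y)$ be $(X,m)$ or $(\Delta_0,\vol)$. Let $\alpha$ be a finite positive measure on $Y$ such that, for every bounded Lipschitz function $f$,
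$$
|\alpha(f)-m_Y(f)|\leq\delta\|\nabla f\|_2+\delta^2\|f\|_\infty\ .
$$
Then $W(\alpha,m_Y)\lesssim\delta$.
\end{lemma}
\begin{proof}
The total masses differ by at most $\delta^2$. We may therefore assume that they agree, if we replace $\delta^2$ by $2\delta^2$ in the hypothesis. Put $f_t(x)=\inf_y\big(f(y)+d(x,y)^2/t\big)$. By Kantorovich duality, $W(\alpha,m_Y)^2$ is the supremum of $\alpha(f_1)-m_Y(f)$ over the Lipschitz functions $f\colon Y\to[0,1]$.

The function $\phi(t)=m_Y(f-f_t)$ is Lipschitz and vanishes at $0$. By the Hamilton--Jacobi equation, $4\phi'(t)=\|\nabla f_t\|_2^2$ almost everywhere. Since $f_1\leq f_t$ for $t\leq1$, we get
$$
\alpha(f_1)-m_Y(f)\leq-\phi(t)+2\delta\sqrt{\phi'(t)}+2\delta^2\ .
$$
We integrate against $2(1-t)\,dt$ on $[0,1]$. After an integration by parts the right-hand side becomes
$$
\int_0^1\Big(-(1-t)^2\phi'+4\delta(1-t)\sqrt{\phi'}\Big)dt+2\delta^2\leq6\delta^2\ .\qedhere
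$$
\end{proof}

\subsection{Maximal functions}
To keep the injectivity radius out of the estimates, we measure balls in $G$. If $\alpha$ is a positive measure on $X$, let $\widetilde\alpha$ be its $\Gamma$-invariant lift to $G$, and let $\alpha(x,r)$ be the $\widetilde\alpha$-mass of the open ball of radius $r$ about a lift $\widetilde x$ of $x$. The number $V(r)=m(x,r)$ does not depend on $x$, and $V(r)\asymp r^D$ for $r\leq5$, where $D=\dim G$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_X\alpha(x,r)\,dm(x)=V(r)\|\alpha\|\ .
\end{equation}
Put $M\alpha(x)=\sup_{r\leq2}r^{-D}\alpha(x,r)$. We have
\begin{equation}\label{weak}
\widetilde m\big(B(\widetilde x,1)\cap\{M\alpha\geq\lambda\}\big)\lesssim\frac{\alpha(x,3)}\lambda\,,\qquad
m\{M\alpha\geq\lambda\}\lesssim\frac{\|\alpha\|}\lambda\ .
\end{equation}
The first inequality comes from the Vitali covering lemma in $G$, and the second follows from it by~\eqref{fubini}. By interpolation, $M$ is bounded on $L^2(m)$.

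\begin{lemma}\label{linear:lemma}
Let $\alpha,\beta$ be positive measures on $X$ with densities $O(1)$ with respect to $m$, and let $W(\alpha,\beta)\leq\delta$. For every bounded Lipschitz function $f$,
$$
|\alpha(f)-\beta(f)|\lesssim\delta\|\nabla f\|_2+\min\{\delta^2\|f\|_\infty,\ \delta\|f\|_2\}\ .
$$
\end{lemma}
\begin{proof}
The part of an optimal coupling where $\bar d=1$ has mass at most $\delta^2$, and its marginals have bounded density on $X$. It accounts for the second term. When $d(x,y)<1$, the Poincar\'e inequality on balls of $G$ gives
$$
|f(x)-f(y)|\lesssim d(x,y)\big(M|\nabla f|(x)+M|\nabla f|(y)\big)
$$
(see~\cite[Theorem 3.2]{HK}). We conclude by the Cauchy--Schwarz inequality and the boundedness of $M$.
\end{proof}

\section{Some properties of almost minimal cycles}\label{cycles:sec}

Regular ideal simplices are the only ones of maximal volume~\cite{HM}. We need to know that this maximum is nondegenerate.

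\begin{lemma}\label{volume:lemma}
For every $\sigma\in\calS$ we have $\bar d(\sigma,\reg)^2\lesssim v_n-\vol(\sigma)$. If $n\geq4$, or if $\sigma$ is ideal, the two sides are comparable.
\end{lemma}
\begin{proof}
Simplices whose volumes tend to $v_n$ converge to $\Delta_0$ up to isometry~\cite[Proposition 3.14]{FFM}. We may thus assume that $\sigma$ is close to $\Delta_0$. For $n\geq4$ we will use the Schl\"afli formula
$$
d\vol=-\frac1{n-1}\sum_{i<j}V_{ij}\,d\theta_{ij}\ ,
$$
where the $\theta_{ij}$ are the dihedral angles and the $V_{ij}\leq v_{n-2}$ are the volumes of the faces of codimension two. Its integrated form also holds in the presence of ideal vertices: shrink the simplices in the Klein model and use dominated convergence.

Let $\sigma'\supseteq\sigma$ be the ideal simplex obtained by pushing the vertices of $\sigma$ radially away from $o$. Let $h$ be the largest displacement of a vertex in the Poincar\'e ball centred at $o$. Then $d(\sigma,\reg)\asymp h+d(\sigma',\reg)$. In the Klein model the largest displacement is comparable to $h^2$, and hyperbolic volume dominates Euclidean volume. Hence $\vol(\sigma')-\vol(\sigma)\gtrsim h^2$. For $n\geq4$ the Schl\"afli formula gives the reverse inequality, because the angles are smooth in the Klein coordinates. It is therefore enough to treat ideal simplices.

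If $n=3$, the volume is the sum of the values of the Lobachevsky function at three angles with sum $\pi$. The claim follows because this function has second derivative $-\cot(\pi/3)<0$ at $\pi/3$.

Let $n\geq4$. Represent the vertices by light-like vectors with Gram matrix $I-J-B$, where all the entries of $J$ are $1$ and $B$ is small and symmetric, with zero diagonal. By the implicit function theorem we may rescale the vectors so that $BJ=0$, since the relevant linearization is the invertible matrix $(n-1)I+J$. Then $\|B\|\asymp d(\sigma,\reg)$. The dual basis consists of normals to the faces, and has Gram matrix
$$
(I-J-B)^{-1}=I-J/n+B+B^2+O(\|B\|^3)\ .
$$
Put $a=1/(n-1)$, $k=na$ and $\theta_0=\arccos a$. We obtain
$$
\cos\theta_{ij}=a-k\Big(B_{ij}+(B^2)_{ij}+\frac a2\big((B^2)_{ii}+(B^2)_{jj}\big)\Big)+O(\|B\|^3)\ .
$$
The rows of $B$ and $B^2$ sum to zero. Up to $O(\|B\|^3)$ we thus have
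$$
\sum_{i\neq j}(\cos\theta_{ij}-a)=-ka\tr B^2\,,\qquad\sum_{i\neq j}(\cos\theta_{ij}-a)^2=k^2\tr B^2\ .
$$
Expanding $\arccos$ to second order gives, with the same error,
$$
\sum_{i\neq j}(\theta_{ij}-\theta_0)=\frac{ka}{\sin\theta_0}\Big(1-\frac k{2\sin^2\theta_0}\Big)\tr B^2=\frac{ka}{\sin\theta_0}\cdot\frac{n-3}{2(n-2)}\tr B^2\ .
$$
Along the path $tB$, $0\leq t\leq1$, we have $V_{ij}=v_{n-2}+O(\|B\|^2)$. This is trivial for $n=4$, and holds by induction for $n\geq5$. The Schl\"afli formula now gives
$$
v_n-\vol(\sigma)=\frac{v_{n-2}}{n-1}\sum_{i<j}(\theta_{ij}-\theta_0)+O(\|B\|^3)\asymp\|B\|^2\ .\qedhere
$$
\end{proof}

For $\sigma\in\calS$ let $\vol_\sigma$ be the restriction of the volume measure to $\sigma$. For $\sigma\in\calS(N)$ the same symbol denotes the push-forward to $N$ of the measure of a lift.

\begin{lemma}\label{simplex:lemma}
Let $n\geq4$. Then $\int e^{2|g|}d\kappa(g)<\infty$, and $W(\vol_\sigma,\vol_\Delta)\lesssim\bar d(\sigma,\Delta)$ for all $\sigma\in\calS$ and $\Delta\in\reg$.
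\end{lemma}
\begin{proof}
We work in the Klein model centred at $o$, and put $q(x)=1-|x|^2\asymp e^{-2d(o,x)}$. The volume density is $q^{-(n+1)/2}$. On $\Delta_0$ the function $q$ is comparable to the Euclidean distance from the set of vertices. Since $n\geq4$, it follows that
\begin{equation}\label{moment}
\int_{\Delta_0}q^{-1}\,d\vol<\infty\ ,
\end{equation}
which is the first claim.

For the second we may assume that $\Delta=\Delta_0$ and that $t=d(\sigma,\Delta_0)$ is small. Let $\Psi$ be the affine map taking the vertices $y_i$ of $\Delta_0$ to the vertices $y_i'$ of $\sigma$. We have $|y_i-y_i'|\lesssim t$ and $0\leq1-|y_i'|^2\lesssim t^2$. In barycentric coordinates $q=\sum\lambda_i\lambda_j(1-y_i\cdot y_j)$, and $q'=q\circ\Psi$ is given by the same formula with the $y_i'$. Therefore
$$
(1-Ct)q\leq q'\leq(1+Ct)q+Ct^2\quad\text{on }\Delta_0\ .
$$
Hence $\vol_\sigma=\Psi_*(\psi\vol_{\Delta_0})$ with $\psi\lesssim1$ and $|\psi-1|\lesssim t+t^2/q$. Moreover
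$$
\cosh d(x,\Psi x)-1=\frac{(\sqrt q-\sqrt{q'})^2+|x-\Psi x|^2}{2\sqrt{qq'}}\lesssim\frac{t^2}q\ .
$$
By~\eqref{moment} we get $W(\vol_\sigma,\psi\vol_{\Delta_0})\lesssim t$.

Let $f$ be bounded and Lipschitz on $\Delta_0$, and let $\bar f$ be its mean on a fixed compact core. Then $\|f-\bar f\|_1\lesssim\|\nabla f\|_1\lesssim\|\nabla f\|_2$. Indeed, this is the usual Poincar\'e inequality on the core, and it extends to the cusps by integrating along the rays to the vertices, on which the volume density decays exponentially. Also $\int(\psi-1)\,d\vol=O(t^2)$ by Lemma~\ref{volume:lemma}. Writing $f=(f-\bar f)+\bar f$ and using~\eqref{moment}, we obtain
$$
\Big|\int_{\Delta_0}f(\psi-1)\,d\vol\Big|\lesssim t\|\nabla f\|_2+t^2\|f\|_\infty\ .
$$
Lemma~\ref{dual:lemma} gives $W(\psi\vol_{\Delta_0},\vol_{\Delta_0})\lesssim t$.
\end{proof}

We can now pass from cycles to measures on $X$.

\begin{prop}\label{measure:prop}
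Let $c$ be a fundamental cycle, and put $\delta^2=\vare(c)\vol(N)$. Then $\|\partial c\|\lesssim\delta^2$, and there is a finite positive measure $\nu$ on $X$ such that:
\begin{enumerate}
\item $W(v_nc,\ori\cdot\,\nu)\lesssim\delta$;
\item $W(\nu,\nu s)\lesssim\delta$ if $s$ is one of the $r_i$ or a symmetry of $\Delta_0$;
\item $\nu(p^{-1}E)\lesssim\vol(E')+\delta^2$ for every Borel set $E\subseteq N$ with $1$-neighbourhood $E'$;
\item if $n\geq4$, then $W(\nu*\kappa,m)\lesssim\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $c=\sum a_\sigma\sigma$ and put $e_\sigma=\operatorname{sign}(a_\sigma)\ori(\sigma)$, with $e_\sigma=0$ for degenerate $\sigma$. By pairing $c$ with $n$-forms supported in $N\setminus U$ we get
\begin{equation}\label{degree}
\sum|a_\sigma|e_\sigma\vol_\sigma=\vol\quad\text{on }N\setminus U\ .
\end{equation}
Consequently $\sum|a_\sigma|\big(v_n-e_\sigma\vol_\sigma(N\setminus U)\big)=\delta^2$. Call $\sigma$ \emph{good} if the nonnegative quantity in brackets is less than a small constant $\eta_n$, and \emph{bad} otherwise. A good simplex has $e_\sigma=1$. Let $x_\sigma\in X$ be a regular ideal simplex closest to it, at distance $t_\sigma$. By Lemma~\ref{volume:lemma} we have $t_\sigma^2\lesssim\eta_n$ and
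\begin{equation}\label{good}
\sum_{\rm bad}|a_\sigma|+\sum_{\rm good}|a_\sigma|\big(t_\sigma^2+\vol_\sigma(U)\big)\lesssim\delta^2\ .
\end{equation}
We set $\nu=v_n\sum_{\rm good}|a_\sigma|[x_\sigma]$. Then (1) is immediate. So is (2) for the symmetries, because $c$ is alternating and reordering the vertices is a Lipschitz map near $\reg$.

No good simplex has an $(n-1)$-face in $U$. Indeed, a horoball containing two points close enough to distinct vertices of $\Delta_0$ contains $B(o,1)$, and this would force $\vol_\sigma(U)>\eta_n$. Since $\partial c$ is supported in $U$, we deduce $\|\partial c\|\lesssim\delta^2$.

Let $\partial_i$ be the $i$-th face operator. As $c$ is alternating, $\partial c=(-1)^i(n+1)\partial_ic$. Thus $\sum_{\partial_i\sigma=\tau}a_\sigma=0$ for every $\tau$ not contained in $U$. By~\eqref{good}, up to a total weight $O(\delta^2)$ we can match the weights of the good simplices so that matched simplices $\sigma,\sigma'$ have the same $i$-th face and opposite orientations.

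Lift such a pair with a common $i$-th face, and let $g\Delta_0,g'\Delta_0$ be the corresponding lifts of $x_\sigma,x_{\sigma'}$. The group $G$ acts properly on the $n$-tuples of distinct points of $\overline{\HH^n}$, and the stabilizer of $\partial_i\Delta_0$ is $\{1,r_i\}$. For an invariant Riemannian metric, the tuples $g\partial_i\Delta_0$ and $g'\partial_i\Delta_0$ are $O(t_\sigma+t_{\sigma'})$ apart. Since $g$ and $g'$ lie in different components, we get $d(gr_i,g')\lesssim t_\sigma+t_{\sigma'}$. Together with~\eqref{good}, this proves (2).

By~\eqref{degree}, \eqref{good} and the inequality $\vol(U)\leq\delta^2$, we have
\begin{equation}\label{cover}
\Big\|\sum_{\rm good}|a_\sigma|\vol_\sigma-\vol\Big\|\lesssim\delta^2\ .
\end{equation}
This implies (3), because a lift of a good simplex contains a ball of fixed radius about the barycentre of the nearby regular one.

Finally, $p_*(\nu*\kappa)=\sum_{\rm good}|a_\sigma|\vol_{x_\sigma}$. For $n\geq4$, Lemma~\ref{simplex:lemma}, \eqref{good} and~\eqref{cover} give $W(p_*(\nu*\kappa),\vol)\lesssim\delta$. Both $\nu*\kappa$ and $m$ are uniform on the fibres of the frame bundle $p$. Lifting a coupling by parallel transport, we obtain (4).
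\end{proof}

\section{Manifolds of dimension at least four}\label{high:sec}

In this section $n\geq4$. The upper bound in Theorem~\ref{sharp:thm} will follow from the next statement.

\begin{prop}\label{rigid:prop}
Let $\nu$ be a finite positive measure on $X$ such that
\begin{equation}\label{hyp}
W(\nu,\nu r_i)\lesssim\delta\quad(0\leq i\leq n)\,,\qquad W(\nu*\kappa,m)\lesssim\delta\ .
\end{equation}
Then $W(\nu,m)\lesssim\delta$.
\end{prop}

By the first claim of Lemma~\ref{simplex:lemma}, convolution with $\kappa$ is Lipschitz for $W$. Hence~\eqref{hyp} persists when $\nu$ is replaced by a measure at distance $O(\delta)$.

\subsection{Compact subgroups with a spectral gap}
The unit normals $e_0,\dots,e_n$ to the faces of $\Delta_0$ form a basis of Minkowski space, and $\langle e_i,e_j\rangle=-1/(n-1)$ for $i\neq j$. Any three of them, say $e_i,e_j,e_l$, span a positive definite subspace. We call its rotation group $K\cong\SO(3)$ a \emph{face group}, and we call $r_ir_j$, $r_jr_l$ and their inverses the \emph{generators} of $K$.

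The Lie algebras of the face groups contain all the $e_i\wedge e_j$, so they span that of $G$. Therefore the elements of any fixed compact subset of $\isom^+(\HH^n)$ are products of a bounded number of elements of face groups.

\begin{lemma}\label{gap:lemma}
Consider a continuous unitary representation of a face group $K$, and let $\Pi$ be the projection onto the invariant vectors. Every vector $v$ satisfies $\|v-\Pi v\|\lesssim\max_s\|v-sv\|$, where $s$ ranges over the generators.
\end{lemma}
\begin{proof}
The elements $r_ir_j$ and $r_jr_l$ are rotations by $2\theta_0$ about distinct axes. They have infinite order, because $2\cos\theta_0=2/(n-1)$ is not an algebraic integer. So they generate a dense subgroup of $K$, and their entries are algebraic in a suitable orthonormal basis. For a finite symmetric subset of $\SO(3)$ with these two properties, the averaging operator has norm less than $1$ on the $L^2$ functions of mean zero (\cite{BG} and~\cite[Theorem 1.2]{BdS}). By the Peter--Weyl theorem the same bound holds on $\ker\Pi$, and the lemma follows.
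\end{proof}

\subsection{Reduction to bounded density}
Let $\nu$ satisfy~\eqref{hyp}. We first bound the mass of unit balls.

\begin{lemma}\label{unit:lemma}
There is a constant $\Lambda_0\geq1$ such that, after removing mass $O(\delta^2)$ from $\nu$, we have $\nu(x,1)\leq\Lambda_0$ for every $x$.
\end{lemma}
\begin{proof}
We can write $\nu*\kappa=\alpha+\beta$, where $\|\beta\|\lesssim\delta^2$ and $\alpha$ is obtained from a part of $m$ by moving points by less than $1$. Since $\kappa$ gives positive mass to the unit ball of $G$,
$$
\nu(x,3)\lesssim(\nu*\kappa)(x,4)\leq V(5)+\beta(x,4)\ .
$$
If $\Lambda_0$ is large, then $\nu(x,3)>\Lambda_0$ implies $\nu(x,3)\lesssim\beta(x,4)$. So the set $E=\{y\,|\,\nu(y,2)>\Lambda_0\}$ satisfies $(\nu|_E)(x,1)\lesssim\beta(x,4)$ for every $x$. By~\eqref{fubini} we get $\nu(E)\lesssim\delta^2$, and we remove $\nu|_E$.
\end{proof}

Assume from now on that $\nu(x,1)\leq\Lambda_0$. We define the \emph{concentration radius}
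$$
s_\Lambda(x)=\sup\{0<r\leq1\,|\,\nu(x,r)\geq\Lambda r^D\}\ \leq\ (\Lambda_0/\Lambda)^{1/D}\ ,
$$
with $\sup\emptyset=0$. The following lemma is the heart of the proof.

\begin{lemma}\label{radius:lemma}
There is a constant $\Lambda_1\geq\Lambda_0$ such that $\|s_{\Lambda_1}\|_2\lesssim\delta$.
\end{lemma}
\begin{proof}
We replace $s_\Lambda$ with a function which depends on the measure in a Lipschitz way. Its definition is inspired by the distance to a measure of~\cite{CCM}.

Fix a face group $K$ and a left-invariant Riemannian distance $d'$ on $G$ which is right-invariant under $K$, with $d\leq d'\leq Ld$. For $\Lambda\geq\Lambda_0$ and a finite positive measure $\alpha$ on $X$, set
$$
\rho_\alpha(x)=\sup_{r,\beta}\left(\frac1{4\Lambda r^D}\int\big(r-d'(\widetilde x,y)\big)_+\,d\beta(y)-\frac r4\right)_+\ .
$$
The supremum is over $0<r\leq1$ and over the measures $0\leq\beta\leq\widetilde\alpha$ with $\|\beta\|\leq4\Lambda r^D$. We may always take $\beta$ concentrated on $B(\widetilde x,r)$. Clearly $0\leq\rho_\alpha\leq1$ and $\rho_{\alpha k}(xk)=\rho_\alpha(x)$ for $k\in K$. We claim that
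\begin{equation}\label{lipschitz}
\|\rho_\alpha-\rho_{\alpha'}\|_2\lesssim W(\alpha,\alpha')\ .
\end{equation}

Take an optimal coupling, and let $v(y)$ be the conditional mean of $\bar d$ given that the first coordinate is $y$. Then $\alpha(v^2)\leq W(\alpha,\alpha')^2$. Lift the part of the coupling where $\bar d<1$ to $G$, equivariantly and preserving distances, and discard the rest. The lift carries each competitor $\beta$ for $\alpha$ to a competitor for $\alpha'$ with the same $r$. The integrand is $L$-Lipschitz and at most $1$, so the integral decreases by at most $L\beta(v)$. Splitting $v$ at an arbitrary level $\lambda>0$, we get
$$
\rho_\alpha-\rho_{\alpha'}\leq L\lambda+L\,M(v\mathbf 1_{\{v>\lambda\}}\alpha)\ .
$$
By~\eqref{weak},
$$
m\{\rho_\alpha-\rho_{\alpha'}>2L\lambda\}\lesssim\frac1\lambda\int_{\{v>\lambda\}}v\,d\alpha\ .
$$
Integration against $\lambda\,d\lambda$ gives $\|(\rho_\alpha-\rho_{\alpha'})_+\|_2^2\lesssim\alpha(v^2)$. Exchanging $\alpha$ and $\alpha'$ proves~\eqref{lipschitz}.

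By~\eqref{hyp} and~\eqref{lipschitz}, the generators of $K$ move $\rho_\nu\in L^2(m)$ by $O(\delta)$. By Lemma~\ref{gap:lemma}, so does every element of $K$.

Next we check that, with $A=4(2L)^D$,
$$
\tfrac12\,s_{A\Lambda}\leq\rho_\nu\leq s_\Lambda\ .
$$
A pair $(r,\beta)$ contributes at most $r$ to $\rho_\nu(x)$, and it contributes nothing unless $\nu(x,r)\geq\Lambda r^D$. This gives the upper bound. Conversely, suppose that $\nu(x,s)\geq A\Lambda s^D$ with $s\leq1$, and put $r=2Ls$. Then $4\Lambda r^D\leq\nu(x,s)\leq\Lambda_0$, so $r\leq1$. We can choose $\beta$ of mass $4\Lambda r^D$ in $B(\widetilde x,s)$, and this pair contributes at least $r/4\geq s/2$.

We may use the same $L$ for all the face groups. For every element $k$ of one of them and every $\Lambda\geq\Lambda_0$, we have thus shown that
$$
\big\|\big(s_{A\Lambda}-2s_\Lambda(\cdot\,k)\big)_+\big\|_2\lesssim\delta\ .
$$
There is $\ell=\ell(n)$ such that each $g$ in the unit ball $B_1$ of $G$ is a product of $\ell$ such elements. Iterating, we obtain
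\begin{equation}\label{iterate}
\int_X\big(s_{A^\ell\Lambda}(x)-2^\ell s_\Lambda(xg)\big)_+^2\,dm(x)\lesssim\delta^2\qquad(g\in B_1)\ .
\end{equation}
If $s_\Lambda(xg)>0$, then $M\nu(xg)\geq\Lambda$. Since $\nu(x,3)\lesssim\Lambda_0$, the first inequality in~\eqref{weak} lets us fix $\Lambda$ so that, for every $x$, we have $s_\Lambda(xg)=0$ for at least half of the $g\in B_1$. Averaging~\eqref{iterate} over $B_1$ proves the lemma with $\Lambda_1=A^\ell\Lambda$.
\end{proof}

\begin{lemma}\label{density:lemma}
There is a positive measure $\nu'$ of density $O(1)$ with $W(\nu,\nu')\lesssim\delta$.
\end{lemma}
\begin{proof}
Put $\Lambda_2=3^D\Lambda_1$ and $h(x)=\sup_z\big(s_{\Lambda_2}(z)-d(x,z)/2\big)$. This function is $1/2$-Lipschitz, and $s_{\Lambda_2}\leq h\leq1/3$. If $\nu(z,r)\geq\Lambda_2r^D$ and $d(x,z)<2r$, then $\nu(x,3r)\geq\Lambda_1(3r)^D$. Therefore $h\leq s_{\Lambda_1}$.

On the set $\{h=0\}$ we have $\nu(x,r)\leq\Lambda_2r^D$ for all $r\leq1$. So $\nu$ has bounded density there, and we leave this part unchanged. If $h(y)>0$, we spread the mass at $y$ uniformly over $B(\widetilde y,h(y))$ and project it to $X$. A point $x$ of this ball satisfies $h(y)/2\leq h(x)\leq3h(y)/2$. Hence the density of the spread mass at $x$ is $O\big(h(x)^{-D}\nu(x,2h(x))\big)$. This is $O(1)$, because $s_{\Lambda_2}(x)<2h(x)\leq1$. Finally $W(\nu,\nu')^2\leq4\nu'(h^2)\lesssim\delta^2$ by Lemma~\ref{radius:lemma}.
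\end{proof}

\subsection{Proof of Proposition~\ref{rigid:prop}}
By the previous subsection we may assume that $\nu$ has bounded density. For a bounded Lipschitz function $f$ put $\calN(f)=\delta\|\nabla f\|_2+\delta^2\|f\|_\infty$.

Fix a face group $K$. It acts unitarily on the Sobolev space $H^1(X)$ defined by the metric $d'$, and on its dual. By Lemma~\ref{linear:lemma}, the generators move the vector $\nu$ of the dual by $O(\delta)$. So $\nu-\Pi\nu$ has norm $O(\delta)$ by Lemma~\ref{gap:lemma}. For $k\in K$ the function $f-f(\cdot\,k)$ is annihilated by $\Pi\nu$. Its $H^1$-norm is $O(\|\nabla f\|_2)$, since $K$ is compact and connected. Therefore
$$
|(\nu-\nu k)(f)|\lesssim\calN(f)\ .
$$
Lemma~\ref{linear:lemma} gives the same bound for $r_0$ in place of $k$. Taking products, we get it for every $g\in G$ with $|g|\leq1$.

An arbitrary $g$ can be written as $g_j\cdots g_1$ with $|g_i|\leq1$ and $j\leq|g|+1$. Then $\nu g-\nu=\sum_i(\nu g_i-\nu)g_{i-1}\cdots g_1$, and the $i$-th term applied to $f$ is $O(e^i\calN(f))$. Thus $|(\nu-\nu g)(f)|\lesssim e^{|g|}\calN(f)$. Integrating against $\kappa$ gives $|(\nu-\nu*\kappa)(f)|\lesssim\calN(f)$.

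The measure $\nu*\kappa$ also has bounded density, so $|(\nu*\kappa-m)(f)|\lesssim\calN(f)$ by~\eqref{hyp} and Lemma~\ref{linear:lemma}. Lemma~\ref{dual:lemma} now yields $W(\nu,m)\lesssim\delta$.\qed

\subsection{Proof of Theorem~\ref{sharp:thm}}
Put $\delta^2=\vare(c)\vol(N)$. Propositions~\ref{measure:prop} and~\ref{rigid:prop} give $W(v_nc,v_n\sm)\lesssim\delta$. Rescaling $v_nc$ to norm $\vol(N)$ changes it by at most $\delta^2$ in total variation. Dividing by $\vol(N)$, we get $\calD(c,\sm)^2\lesssim\vare(c)$. Since $\vol(U)\leq\delta^2$, this proves the upper bound.

For the lower bound let $\phi=(1-d(\cdot,U))_+$, with $\phi=0$ if $N$ is closed. Then $\vol(\phi^2)\lesssim\vol(U)$. Define
$$
F(\sigma,\pm)=v_n\mp\ori(\sigma)\vol_\sigma(1-\phi^2)\,,\qquad F(*)=v_n\ .
$$
By~\eqref{degree}, the mean of $F$ with respect to $c/\|c\|$ is at least $\delta^2/\|c\|\geq v_n\vare(c)/2$. On the other hand, for every $y$ in the domain of $F$ and every $x\in X$,
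$$
F(y)\lesssim\bar d\big(y,(x,\ori(x))\big)^2+\vol_x(\phi^2)\ .
$$
This is trivial when the distance is $1$. Otherwise $y=(\sigma,\ori(\sigma))$ and $F(y)=v_n-\vol(\sigma)+\vol_\sigma(\phi^2)$. The inequality then follows from Lemmas~\ref{volume:lemma} and~\ref{simplex:lemma}, because $\vol_\sigma(\phi^2)^{1/2}\leq\vol_x(\phi^2)^{1/2}+W(\vol_\sigma,\vol_x)$.

The mean of $\vol_x(\phi^2)$ over $X$ is $v_n\vol(\phi^2)/\vol(N)$. Integrating over an optimal coupling, we conclude that $\vare(c)\lesssim\calD(c,\sm)^2+\vol(U)/\vol(N)$.\qed

\section{Manifolds of dimension three}\label{three:sec}

From now on $n=3$, and constants may depend on $N$. We use the upper half-space $\CC\times\mathbb R_+$ with base point $\bj=(0,1)$, and we take $\Delta_0=(\infty,0,1,\omega)$. The $r_i$ and the symmetries of $\Delta_0$ generate the symmetry group of a tiling, whose orientation-preserving subgroup is $R=\PGL_2(\ZZ[\omega])$ (see~\cite{MR}). Put
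$$
u_z(\zeta)=\zeta+z\,,\qquad a_L(\zeta)=L\zeta\,,\qquad w(\zeta)=1/(1-\zeta)\ .
$$
The element $w$ permutes $\infty,0,1$ cyclically. Fix a finite symmetric generating set $S$ of $R$ containing $u_1$, $u_\omega$ and $w$.

We work on the component $X^+=\Gamma\backslash\PGL_2(\CC)$ of $X$, and $m$ now denotes its Haar probability measure. The open $\rho$-neighbourhood of a set $E$ is denoted by $E^\rho$. Put $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$, and let $\|\cdot\|_*$ be the dual norm. By Kantorovich--Rubinstein duality, positive measures of mass at most $1$ satisfy
\begin{equation}\label{KR}
W(\nu,\nu')^2\lesssim\|\nu-\nu'\|_*\lesssim W(\nu,\nu')\ .
\end{equation}

Set $\|g\|=e^{d(\bj,g\bj)}$ and $\hgt(\Gamma g)=\min_{\gamma\in\Gamma}\|\gamma g\|$. Fix disjoint horospherical neighbourhoods of the cusps, and call their lifts \emph{cusp horoballs}. Up to a bounded error, $\log\hgt(\Gamma g)$ is the depth of $g\bj$ in the union of the cusp horoballs.

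\begin{defn}
Fix a constant $C_0$. A positive measure $\nu$ on $X^+$ of mass at most $1$ is \emph{$\delta$-invariant} if $\|\nu-\nu s\|_*\leq\delta$ for all $s\in S$, and $\nu\{\hgt>Y\}\leq C_0Y^{-2}+\delta$ for all $Y\geq1$.
\end{defn}

The constants below may depend on $C_0$, which in the applications depends only on $N$. We will show that a $\delta$-invariant measure is equidistributed, except for a part lying very close to finitely many algebraic points.

\subsection{Points of bounded height}
By rigidity we may conjugate $\Gamma$ into $\PGL_2(k)$, where $k\subseteq\CC$ is a number field containing $\omega$~\cite{MR}. We use the multiplicative Weil height on $\mathbb P^1(k)$ and on $\PGL_2(k)\subseteq\mathbb P^3(k)$, together with three standard facts~\cite{BoGu}. For $Q\geq2$ there are at most $Q^C$ points of height at most $Q$. Distinct such points are at least $Q^{-C}$ apart (Liouville's inequality). The height of a product of two matrices is at most twice the product of their heights.

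Let $P_Q\subseteq\mathbb P^1(k)$ be the set of points of height at most $Q$, and let $F_Q\subseteq X^+$ be the image of the set of matrices of height at most $Q$. Using the spherical distance, put
$$
Z(Q,\eta)=\{\Gamma g\,|\,\|g\|\leq Q,\ d(g\infty,P_Q)\leq\eta\}\ .
$$

\begin{lemma}\label{height:lemma}
There is $C$ such that the following hold for $Q\geq2$ and $\eta,\rho\leq1$.
\begin{enumerate}
\item A cusp horoball within distance $\log Q$ of $\bj$ has its centre in $P_{Q^C}$.
\item $|F_Q|\leq Q^C$, and distinct points of $F_Q\cup F_QS$ are at least $Q^{-C}$ apart.
\item $Z(Q,\eta)^\rho\subseteq Z(Q^C,\eta+Q^C\rho)$ and $m(Z(Q,\eta))\leq Q^C\eta^2$.
\item If $\eta\leq Q^{-C}$ and $x,xw,xw^2\in Z(Q,\eta)$, then $d(x,F_{Q^C})\leq Q^C\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that every $\gamma\in\Gamma$ with $\|\gamma\|\leq Q$ has height $Q^{O(1)}$. Cut the segment from $\bj$ to $\gamma\bj$ into cusp excursions of lengths $\ell_i\geq1$ and $O(\log Q)$ pieces of bounded length and depth. This writes $\gamma$ as a product of $O(\log Q)$ elements of a fixed finite set and of one element for each excursion. The latter belongs to one of finitely many cusp groups, where it has word length $O(e^{\ell_i})$. In a unipotent group $\ZZ^2$ the matrix entries are affine functions of the exponents, so this element has height $e^{O(\ell_i)}$. Since $\sum\ell_i\leq\log Q$, the claim follows.

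The centre in (1) is the image of one of finitely many points of $\mathbb P^1(k)$ under some $\gamma$ with $\|\gamma\|\lesssim Q$. This proves (1).

The points in (2) are represented by matrices of height $O(Q)$, and hence of norm $Q^{O(1)}$. If $g,g'$ are two of them and $d(\gamma g,g')\leq1$, then $g'^{-1}\gamma g$ has height $Q^{O(1)}$ by the claim. Liouville's inequality gives (2).

The inclusion in (3) holds because $g$ is $\|g\|$-Lipschitz on the sphere. The estimate holds because $\{\|g\|\leq Q\}$ has measure $O(Q^2)$, and $g\infty$ is uniformly distributed as $g$ varies in this set.

For (4), write $x=\Gamma g$ with $\|g\|\leq Q$. The representatives of the $xw^i$ provided by the hypothesis differ from $gw^i$ by elements of $\Gamma$ of norm $O(Q^2)$. So $g\infty,g0,g1$ are within $Q^{O(1)}\eta$ of three points of height $Q^{O(1)}$, which are distinct if $C$ is large. The M\"obius map $g'$ taking $\infty,0,1$ to these points has height $Q^{O(1)}$, and $g^{-1}g'$ moves $\infty,0,1$ by at most $Q^{O(1)}\eta$.
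\end{proof}

\subsection{Averages along horospheres}
The action on $X^+$ is exponentially mixing~\cite[Section 2.4]{KM}. After smoothing the test functions, this gives $0<\beta<1$ such that
\begin{equation}\label{mixing}
\Big|\int f_1(xg)f_2(x)\,dm-m(f_1)m(f_2)\Big|\lesssim\|g\|^{-\beta}\|f_1\|_{\Lip}\|f_2\|_{\Lip}\ .
\end{equation}
Up to decreasing $\beta$, we also have, for $L\geq1$,
\begin{equation}\label{horo}
\Big|\frac1{4\pi L^2}\int_{|z|\leq2L}f(xu_z)\,dz-m(f)\Big|\lesssim L^{-\beta}\|f\|_{\Lip}\quad\text{if }\hgt(xa_L)\leq L^\beta\ .
\end{equation}
This follows by the thickening argument of~\cite[Proposition 2.4.8]{KM}. Namely, $xu_z=yu_{z/L}a_L^{-1}$ with $y=xa_L$. Thicken the disc $\{yu_z\,|\,|z|\leq2\}$ by an $r$-ball of the lower triangular group, which $a_L^{-1}$ does not expand, and smooth its boundary at scale $r$. The resulting density on $X^+$ has norm $O((\hgt(y)/r)^C)$. By~\eqref{mixing} the error in~\eqref{horo} is $O\big(r+(\hgt(y)/r)^CL^{-\beta}\big)\|f\|_{\Lip}$, and we take for $r$ a small negative power of $L$.

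Let $\tau_L$ be the uniform probability measure on $\{u_\lambda\,|\,\lambda\in\ZZ[\omega],\ |\lambda|\leq L\}$. We pass to these discrete averages by a variant of an argument of Venkatesh~\cite[Section 3]{Ven}.

\begin{lemma}\label{discrete:lemma}
There is $0<\theta<1$ such that $\|[x]*\tau_L-m\|_*\lesssim L^{-\theta}$ whenever $\hgt(xa_L)\leq L^\theta$.
\end{lemma}
\begin{proof}
Let $m(f)=0$ and $\|f\|_{\Lip}\leq1$. Put $H=L^{\beta/3}$ and $F(y)=|([y]*\tau_H)(f)|$. By~\eqref{mixing} we have $m(F)\leq\|F\|_2\lesssim H^{-\beta}$. Moreover $\|F\|_{\Lip}\lesssim H^2$, while $z\mapsto F(xu_z)$ is $O(1)$-Lipschitz because translations commute. For $\rho\leq1/2$, we compare the value of $F\geq0$ at each lattice point with its mean on the surrounding disc of radius $\rho$. Using~\eqref{horo}, we obtain
$$
|([x]*\tau_L)(f)|\lesssim\frac HL+([x]*\tau_L)(F)\lesssim\frac HL+\rho+\rho^{-2}\big(H^{-\beta}+H^2L^{-\beta}\big)\ .
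$$
The choice $\rho=H^{-\beta/3}/2$ gives the lemma with $\theta=\beta^2/9$.
\end{proof}

\begin{lemma}\label{split:lemma}
There are $A,\alpha>0$ such that the following hold whenever $\nu$ is $\delta$-invariant and $2\leq Q\leq\delta^{-1/A}$.
\begin{enumerate}
\item The measure $\nu$ is a sum of positive measures $\nu'+\nu''$, where $\nu''$ is concentrated on $Z(Q,\delta^{1/7})$ and $\big\|\nu'-\|\nu'\|m\big\|_*\lesssim Q^{-\alpha}$.
\item Put $\eta=\delta^{1/8}$. For every Borel set $E$ and every $0<\rho\leq1$,
$$
\nu(E\setminus F_Q^\eta)\lesssim m(E^\rho)+Q^{-\alpha}/\rho\ .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are trivial for bounded $Q$. Put $T=\delta^{-1/6}$, let $L\leq T$ be a small power of $Q$, and set $\widehat\nu=\nu*\tau_T*\tau_L$. For $\lambda\neq0$ the element $u_\lambda$ is a product of $O(|\lambda|)$ generators, with partial products of norm $O(|\lambda|^2)$. Hence
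\begin{equation}\label{hat}
\|\nu-\widehat\nu\|_*\lesssim T^3\delta=\delta^{1/2}\ .
\end{equation}
For $x=\Gamma g$ we identify $\CC$ with the horosphere $\{gu_za_L\bj\,|\,z\in\CC\}$. We call $x$ \emph{trapped} if the disc $|z|\leq3T$ lies in a single cusp horoball.

Suppose that $x$ is not trapped. We use the rank one form of the non-divergence argument of Margulis and Dani. The cusp horoballs cut $\CC$ in disjoint discs. In the coordinates given by $g$, a horoball of Euclidean diameter $h$ gives a disc of radius $\sqrt{L(h-L)}$. So the points of depth at least $\log Y$ lie in concentric discs whose radii are smaller by a factor $Y^{-1/2}$. If $Y\geq4$ and a small disc meets $\{|z|\leq T+1\}$, then the large one has radius at most $10T$, since otherwise $x$ would be trapped. These small discs thus have total area $O(T^2/Y)$. The depth is $1$-Lipschitz in $z$, so $\hgt(xu_\lambda a_L)\leq L^\theta$ outside a set of $\tau_T$-measure $O(L^{-\theta})$. By Lemma~\ref{discrete:lemma},
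$$
\|[x]*\tau_T*\tau_L-m\|_*\lesssim L^{-\theta}\ .
$$

Suppose now that $x$ is trapped, and let $y$ be a point in the support of $[x]*\tau_T*\tau_L$ with $\hgt(y)\leq L$. Write $y=\Gamma g$ with $\|g\|\leq L$. In the coordinates given by $g$, a cusp horoball contains $\{|z|\leq T\}\times\{L\}$. Let $\zeta$ be its centre. If $\zeta\neq\infty$, its diameter satisfies $h\geq T^2/L$, while the bound on $\hgt(y)$ gives $h/(1+|\zeta|^2)\lesssim L$. In all cases $d(\zeta,\infty)\lesssim L/T$. By Lemma~\ref{height:lemma}(1) we deduce $y\in Z(L^C,CL^2/T)$.

By~\eqref{hat} we have $\widehat\nu\{\hgt>L\}\lesssim L^{-2}+\delta^{1/2}$. Thus $\widehat\nu$ is the sum of a measure $\widehat\nu''$ on $Z(L^C,CL^2/T)$ and of a positive measure within $O(L^{-\theta})$ of a multiple of $m$. By~\eqref{hat} again, there is a coupling of $\nu$ and $\widehat\nu$ for which $\bar d$ has integral $O(\delta^{1/2})$. Let $\nu''$ be the part of $\nu$ which is coupled with $\widehat\nu''$ at distance less than $\delta^{1/4}$. Then $\|\nu''-\widehat\nu''\|_*\lesssim\delta^{1/4}$. By Lemma~\ref{height:lemma}(3), claim (1) holds if $L$ is a small enough power of $Q$ and $A$ is large.

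For (2), let $Q'$ be a small power of $Q$. The measures $\nu,\nu w,\nu w^2$ are $C\delta$-invariant, for a larger $C_0$. Put $Z=Z(Q',(C\delta)^{1/7})$. We apply (1) to $\nu w^i$ and test its equidistributed part against the function $x\mapsto(1-d(xw^{-i},E)/\rho)_+$. This gives
$$
\nu\{x\in E\,|\,xw^i\notin Z\}\lesssim m(E^\rho)+Q'^{-\alpha}/\rho\qquad(i=0,1,2)\ .
$$
If $A$ is large, the remaining points of $E$ lie in $F_Q^\eta$ by Lemma~\ref{height:lemma}(4). This proves (2), with a smaller $\alpha$.
\end{proof}

\subsection{Almost invariant measures}
We first treat measures which give little mass to small balls.

\begin{lemma}\label{diffuse:lemma}
There is $\alpha'>0$ with the following property. If $\nu$ is $\delta$-invariant and gives mass at most $\xi$ to every ball of radius $\delta^{1/8}$, then $\big\|\nu-\|\nu\|m\big\|_*\lesssim(\xi+\delta)^{\alpha'}$.
\end{lemma}
\begin{proof}
We may assume that $\xi+\delta$ is small. Let $Q=(\xi+\delta)^{-b}$ and $\rho=Q^{-\alpha/2}$. We fix $b>0$ so small that $Q\leq\delta^{-1/A}$, that $\rho\geq\delta^{1/7}$, and that $|F_Q|\,\xi\leq(\xi+\delta)^{1/2}$. By Lemma~\ref{height:lemma}(3) there is a fixed small power $Q'$ of $Q$ such that $E=Z(Q',\delta^{1/7})$ satisfies $m(E^\rho)\lesssim\rho$. Lemma~\ref{split:lemma}(2) gives $\nu(E)\lesssim|F_Q|\,\xi+\rho$. We conclude by applying Lemma~\ref{split:lemma}(1) with $Q'$ in place of $Q$.
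\end{proof}

For a finite $R$-orbit $O\subseteq X^+$, let $m_O$ be the uniform probability measure on $O$.

\begin{prop}\label{almost:prop}
There is $\alpha''>0$ such that every $\delta$-invariant probability measure $\nu$ is within $O(\delta^{\alpha''})$, in the norm $\|\cdot\|_*$, of a finite convex combination of $m$ and of measures $m_O$.
\end{prop}
\begin{proof}
We may assume that $\delta$ is small. Put $Q=\delta^{-1/A}$, $\eta=\delta^{1/8}$ and $\rho=Q^{-\alpha/2}$. Increasing $A$, we can arrange that $\rho\geq\delta^{1/100}$ and that the points of $F_Q\cup F_QS$ are at least $\delta^{1/100}$ apart. By Lemma~\ref{split:lemma}(2),
\begin{equation}\label{ball}
\nu(B\setminus F_Q^\eta)\lesssim\rho\quad\text{for every ball $B$ of radius at most }\delta^{1/100}\ .
\end{equation}
Put $b(x)=\nu(B(x,\eta))$ for $x\in F_Q$, and $b(x)=0$ otherwise. Then $\sum b(x)\leq1$. For $x\in F_Q$ and $s\in S$, almost invariance, separation and~\eqref{ball} give
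$$
b(x)\leq\nu(B(xs,C\eta))+C\delta/\eta\leq b(xs)+C'\rho\ .
$$
Since $S$ is symmetric, $|b(x)-b(xs)|\lesssim\rho$ for all $x\in X^+$ and $s\in S$.

Let $b_0(x)$ be the infimum of $b$ on the orbit $xR$, and put $\ell=\lceil\rho^{-1/2}\rceil$. If the orbit has at most $\ell$ points, then $b(x)-b_0(x)\lesssim\ell\rho$. Otherwise at least $\ell$ points can be reached from $x$ in at most $\ell$ steps, and $b\leq1/\ell$ at one of them. In both cases $b(x)-b_0(x)\lesssim\sqrt\rho$.

The measure $\nu_0=\sum b_0(x)[x]$ is finitely supported and $R$-invariant. Put
$$
\nu_1=\nu-\sum_{b(x)>0}\frac{b_0(x)}{b(x)}\,\nu|_{B(x,\eta)}\ .
$$
Then $0\leq\nu_1\leq\nu$ and $\|\nu-\nu_0-\nu_1\|_*\leq\eta$, so $\nu_1$ is $C\eta$-invariant. A ball of radius $(C\eta)^{1/8}$ meets at most one of the balls $B(x,\eta)$ with $x\in F_Q$. By~\eqref{ball} its $\nu_1$-mass is $O(\sqrt\rho)$. Lemma~\ref{diffuse:lemma} now shows that $\nu$ is within a fixed power of $\delta$ of $\nu_0+\|\nu_1\|m$.
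\end{proof}

\subsection{Proof of Theorem~\ref{class:thm}}
For a probability measure $\nu$ on $X^+$ put $\Phi(\nu)=\frac12\|N\|(\nu-\nu r_0)$. Periodic tilings $\calT$ correspond to finite $R$-orbits $O$, and we have $\Phi(m_O)=\mu_\calT$ and $\Phi(m)=\sm$.

Let $c$ have small deficit. Restrict the measure of Proposition~\ref{measure:prop} to $X^+$, and normalize it to a probability measure $\nu_c$. The part of $N$ at depth at least $\log Y$ has volume $O(Y^{-2})$. Hence that proposition shows that, for a constant $C_0$ depending only on $N$,
\begin{equation}\label{reduce}
\nu_c\text{ is $O(\sqrt{\vare(c)})$-invariant}\,,\qquad\calD(c,\Phi(\nu_c))\lesssim\sqrt{\vare(c)}\ .
\end{equation}

Let $\mu=\lim c_i$ be an efficient cycle. By~\eqref{reduce} the measures $\nu_{c_i}$ are tight. So $\mu=\Phi(\nu)$, where $\nu$ is a probability measure which is $\delta$-invariant for every $\delta>0$. Its atomic part is $R$-invariant, and is thus a combination of the $m_O$. Its non-atomic part is a multiple of $m$, by Lemma~\ref{diffuse:lemma} with $\delta\to0$. Hence $\mu$ has the stated form. The coefficients are unique, because the measures involved are mutually singular.

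The set of efficient cycles is nonempty by weak-* compactness. It is convex, and it is weak-* closed by a diagonal argument. If there are no finite orbits, the first claim of the theorem is now proved.

The orbit of $\Gamma g$ is finite if and only if $\Gamma\cap gRg^{-1}$ has finite index in $gRg^{-1}$, and hence also in $\Gamma$. So finite orbits exist exactly when $N$ is commensurable with the Gieseking manifold, as observed in~\cite[Section 3]{FGM}. In that case we conjugate $\Gamma$ so that it shares a finite index subgroup with $R$. The orbit of $\Gamma g$ is then finite if and only if $g$ lies in the commensurator $\PGL_2(\mathbb Q(\omega))$ of $R$. This gives the parametrization. There are infinitely many finite orbits, because their union is dense.

A periodic tiling $\calT$ induces a regular ideal triangulation of a finite cover of $N$. By~\cite[Theorem 7]{FGM}, the alternation of the sum of the tetrahedra of such a triangulation is an efficient cycle of the cover. Its push-forward, divided by the degree, is an efficient cycle of $N$ supported on the tetrahedra of $\calT$. By the above it equals $\mu_\calT$. In particular each $m_O$ is $\delta$-invariant for every $\delta>0$.

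Letting $\delta\to0$ in Lemma~\ref{diffuse:lemma}, we get $\|m_O-m\|_*\lesssim|O|^{-\alpha'}$. Doing the same in Lemma~\ref{split:lemma}(2), with $E$ a point, we see that the orbits of cardinality below a given bound all lie in one finite set $F_Q$. Thus the $\mu_\calT$ converge to $\sm$, which is therefore efficient. By convexity and closedness, so are all the measures in the statement.\qed

\subsection{Proof of Theorem~\ref{three:thm}}
Since $\calD\leq1$, we may assume that $\vare(c)$ is small. By~\eqref{reduce}, Proposition~\ref{almost:prop} and~\eqref{KR}, there is a convex combination $\nu$ of $m$ and of measures $m_O$ such that $\calD(c,\Phi(\nu))$ is bounded by a constant times a fixed positive power of $\vare(c)$. The measure $\Phi(\nu)$ is efficient by Theorem~\ref{class:thm}.\qed

\subsection{Proof of Proposition~\ref{dehn:prop}}
Let $N$ be the figure-8 knot complement, with its two regular ideal tetrahedra, and let $\eta>0$. The corresponding measure $\mu_\calT$ is efficient and has total variation $\|N\|$. So there is a fundamental cycle $c$ with $\vare(c)<\eta$ which has all but $\eta$ of its weight within distance $\eta$ of the $48$ atoms of $\mu_\calT$. By Proposition~\ref{measure:prop}, $\|\partial c\|\lesssim\eta$.

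Let $N'\subseteq N$ be a compact core containing $N\setminus U$ and the support of $c$. Thurston's Dehn filling theorem~\cite{Thurston} provides closed hyperbolic manifolds $N_k$ with $\vol(N_k)\to\vol(N)$, and embeddings $f_k\colon N'\to N_k$ with bilipschitz constants tending to $1$. The complement of $f_k(N\setminus U)$ is a solid torus. Its fundamental group is amenable, so by~\cite{MM} every $2$-boundary $z$ in it bounds a chain of norm at most $C\|z\|$. The constant is independent of $k$, since all solid tori are homeomorphic.

We use this to cap off $(f_k)_*c$, and then we straighten and alternate. The result is a fundamental cycle $c_k$ of $N_k$, with $\vare(c_k)\lesssim\eta$ for large $k$. Suitable lifts of the straightened simplices of $(f_k)_*c$ converge to any chosen lifts of the simplices of $c$. So, for large $k$, all but $O(\eta)$ of the weight of $c_k$ lies within distance $2\eta$ of $48$ points of $\calS(N_k)$.

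On the other hand, there is $r>0$, independent of $k$ and $\eta$, such that any $48$ balls of radius $r$ carry at most half of the smearing cycle of $N_k$. Thus $\calD(c_k,\sm)$ is bounded below by a positive constant when $\eta$ is small. We conclude by letting $\eta\to0$ and taking a diagonal sequence.\qed

\begin{thebibliography}{FGM23}

\bibitem[BH24]{BH} T.~B\'enard and W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem[BQ11]{BQ} Y.~Benoist and J.-F.~Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. \textbf{174} (2011).

\bibitem[BdS16]{BdS} Y.~Benoist and N.~de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. \textbf{205} (2016).

\bibitem[BoG06]{BoGu} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

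\bibitem[BG08]{BG} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. \textbf{171} (2008).

\bibitem[BFP15]{BFP} M.~Bucher, R.~Frigerio and C.~Pagliantini, \emph{A quantitative version of a theorem by Jungreis}, arXiv:1503.03837.

\bibitem[CCM11]{CCM} F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot, \emph{Geometric inference for probability measures}, Found. Comput. Math. \textbf{11} (2011).

\bibitem[COU01]{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001).

\bibitem[FFM12]{FFM} S.~Francaviglia, R.~Frigerio and B.~Martelli, \emph{Stable complexity and simplicial volume of manifolds}, J. Topol. \textbf{5} (2012).

\bibitem[FGM23]{FGM} R.~Frigerio, E.~Grammatica and B.~Martelli, \emph{Efficient cycles of hyperbolic manifolds}, arXiv:2309.17198.

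\bibitem[Gro82]{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem[HM81]{HM} U.~Haagerup and H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981).

\bibitem[HK00]{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000).

\bibitem[Jun97]{Jungreis} D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\bibitem[KM96]{KM} D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996).

\bibitem[Kue03]{Kue} T.~Kuessner, \emph{Efficient fundamental cycles of cusped hyperbolic manifolds}, Pacific J. Math. \textbf{211} (2003).

\bibitem[Led17]{Ledoux} M.~Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI \textbf{457} (2017).

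\bibitem[MR03]{MR} C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Springer, 2003.

\bibitem[MM85]{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985).

\bibitem[Pey18]{Peyre} R.~Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018).

\bibitem[Thu79]{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Ven10]{Ven} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010).

\bibitem[Vil09]{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
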